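\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.7cm,right=2.7cm,top=3cm,bottom=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\St}{\mathfrak{S}}
\DeclareMathOperator{\Aut}{Aut}

\title[Chains of centralizers and quotients of surface braid groups]
{Chains of centralizers and the smallest admissible quotients of surface
braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Polizzi and Sabatino proved that a finite group with a diagonal double Kodaira
structure has order at least $32$ and that the groups attaining the bound are
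the two extra-special ones, and they counted the structures on these. Their
proof runs through the lists of groups of order $24$ and $32$. We give a short
proof in which all this casework is replaced by one orbit-stabilizer argument.
The same argument shows that, for every $b\geq 2$, the smallest admissible
quotients of the pure braid group $\mathsf{P}_2(\Sigma_b)$ are the two
extra-special groups of order $2^{2b+1}$.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

A \emph{Kodaira fibration} is a holomorphic submersion of a compact complex
surface onto a curve, whose fibres are connected and vary in moduli. Surfaces
carrying two such fibrations can be obtained as Galois covers
$S\to\Sigma_b\times\Sigma_b$ branched along the diagonal $\Delta$, where
$\Sigma_b$ is a compact Riemann surface of genus $b\geq 2$. This construction
is due to Causin and Polizzi \cite{CP21}. A cover with group $G$ comes from an
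epimorphism
\[
\mathsf{P}_2(\Sigma_b)=\pi_1(\Sigma_b\times\Sigma_b-\Delta)\longrightarrow G
\]
that is \emph{admissible}, meaning that a small loop around $\Delta$ goes to an
element $z$ of order $n\geq 2$. The images of the $4b+1$ generators in the
Gon\c{c}alves--Guaschi presentation \cite{GG04} form what Polizzi \cite{Pol20}
named a \emph{diagonal double Kodaira structure} of type $(b,n)$ on $G$, see
Definition \ref{def:structure}.

The smallest groups having such a structure were determined by Polizzi and
Sabatino \cite{PS22}. The purpose of this note is to give a simple proof of
their theorem, in the following stronger form.

\begin{main}[see Propositions \ref{prop:bound}, \ref{prop:existence} and
Theorem \ref{thm:count}]
If a finite group $G$ has a diagonal double Kodaira structure of type $(b,n)$,
then $|G|\geq 2^{2b+1}\geq 32$. A group of order $2^{2b+1}$ has a structure of
type $(b,n)$ if and only if it is extra-special and $n=2$. In particular, the
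groups of order $32$ having a structure are exactly the two extra-special
ones, and for these we have the following.
\begin{itemize}
\item[$\mathbf{(1)}$] Each has $2211840=1152\cdot 1920$ structures. All of
them are of type $(2,2)$, are strong and have signature $16$.
\item[$\mathbf{(2)}$] For $G=\mathsf{H}_5(\Z_2)=G(32,49)$, the number of
$\Aut(G)$-orbits of structures is $1920$.
\item[$\mathbf{(3)}$] For $G=\mathsf{G}_5(\Z_2)=G(32,50)$, the number of
$\Aut(G)$-orbits of structures is $1152$.
\end{itemize}
\end{main}

This contains the Main Theorem of \cite{PS22}. (The equality clause there is a
statement about groups of order $32$, as the body of that paper makes
explicit; larger extra-special groups can also have structures.)

Let us compare the proofs. In \cite{PS22} one first discards the groups in
which every non-central element has abelian centralizer. The remaining groups
are located by inspecting the $12$ non-abelian groups of order $24$ and the
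$44$ of order $32$. Then $\mathsf{S}_4$ and five groups of order $32$ are
excluded by further computations, after a reduction to monolithic groups. The
sequels \cite{PS24,PS25} quote this result and extend the method, with the help
of a computer, up to order $127$; in particular, \cite{PS25} obtains
$|G|\geq 128$ for $b\geq 3$.

Here we observe that, after relabelling, some of the defining relations take
the triangular form
\[
[y_i,x_i]=z,\qquad [y_k,x_i]=1\quad (k>i),\qquad 1\leq i,k\leq 2b.
\]
Centralizing $x_1,\dots,x_{2b}$ one at a time then gives a strictly decreasing
chain of subgroups with $2b$ steps. If $G$ is small, $z$ is forced to lie at
the bottom of the chain, and this supplies the last factor $2$. No list of
small groups is needed, and all orders and all genera are treated at once. We
have not found the bound $2^{2b+1}$ for $b\geq 4$ in the literature.

Several ingredients come from earlier work. It is a standard remark that a
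triangular pattern of commutation gives a strict chain of centralizers, and a
fragment of our chain is used in \cite{PS25} to rule out $b\geq 3$. Kolay
\cite{Kol21} bounded quotients of the classical braid groups by an inductive
orbit-stabilizer argument. The commutator pairing in Proposition
\ref{prop:bound} is also standard; Tan \cite{Tan24} uses it for full surface
braid groups. In the enumeration we follow \cite{PS22} in passing to the
symplectic space $G/Z(G)$ and in using the freeness of the action of $\Aut(G)$,
but dual bases replace the computation in coordinates. The orders of the
automorphism groups are known from \cite{Win72}, and existence for odd $b$ from
\cite{CP21,Pol20}; we reprove both. Beyond elementary algebra, the proof of the
Main Theorem quotes only the textbook description of extra-special $2$-groups,
which serves to name the groups that occur.

The paper is organized as follows. Section \ref{sec:prelim} contains the lemma
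on centralizers and the facts we need on extra-special groups. In Section
\ref{sec:ddks} we recall the definition of a structure and extract the
triangular relations. The Main Theorem is proved in Section \ref{sec:proof},
and Section \ref{sec:geometry} records a consequence for signatures.

\medskip
\noindent\textbf{Notation and conventions.}
All groups called $G$ are finite. We write $[x,y]=xyx^{-1}y^{-1}$, and $Z(G)$,
$C_G(\,\cdot\,)$ for the center and for centralizers. The symbol $\Z_2$ stands
for the group or the field with two elements, and $G(32,t)$ is the label of a
group in the \texttt{GAP} library.

\section{Group-theoretical preliminaries: chains of centralizers and
extra-special groups}\label{sec:prelim}

\begin{lemma}\label{lem:chain}
Let $m\geq 4$, and let $x_1,\dots,x_m$, $y_1,\dots,y_m$ and $z\neq 1$ be
elements of a finite group $G$ such that
\begin{equation}\label{eq:triangular}
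[y_i,x_i]=z\ \text{ for all } i,\qquad [y_k,x_i]=1\ \text{ for all } k>i.
\end{equation}
Then $|G|\geq 2^{m+1}$. If equality holds, then $Z(G)=\{1,z\}$.
\end{lemma}

\begin{proof}
Assume $|G|\leq 2^{m+1}$. Put $C_0=G$ and $C_i=C_G(x_1,\dots,x_i)$, and let
$O_i$ be the orbit of $x_i$ under conjugation by $C_{i-1}$. The stabilizer of
$x_i$ is $C_i$, so
\begin{equation}\label{eq:product}
|G|=|O_1|\cdots|O_m|\cdot|C_m|.
\end{equation}
By \eqref{eq:triangular} we have $y_i\in C_{i-1}$ and $y_ix_iy_i^{-1}=zx_i$.
Thus $O_i$ contains the two distinct elements $x_i$ and $zx_i$. Moreover
$|O_1|\cdots|O_m|<2^{m+1}$: otherwise $|G|=2^{m+1}$ and $Z(G)\subseteq
C_m=\{1\}$, whereas a non-trivial $2$-group has non-trivial center. Hence every
$O_i$ has two elements, with at most one exception, which has three.

\smallskip
\emph{We claim that $z^2=1$.} For $i=1$ or $i=3$ we have $|O_i|=|O_{i+1}|=2$.
The element $y_{i+1}\in C_i\subseteq C_{i-1}$ acts on both orbits. On $O_i$ it
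fixes $x_i$, hence also $zx_i$, so it commutes with $z$. On $O_{i+1}$ it
therefore acts by $x_{i+1}\mapsto zx_{i+1}\mapsto z^2x_{i+1}$. As this orbit
has two elements, $z^2=1$.

\smallskip
\emph{We claim that $z\in C_m$.} If not, there is an $i$ such that $z$ lies in
$C_{i-1}$ and does not commute with $x_i$. Then $O_i$ contains $x_i$, $zx_i$
and their conjugates by $z$, that is,
\[
x_i,\qquad zx_i,\qquad zx_iz,\qquad x_iz.
\]
These four elements are distinct, contradicting $|O_i|\leq 3$.

\smallskip
So all $m+1$ factors in \eqref{eq:product} are at least $2$. It follows that
$|G|=2^{m+1}$ and $C_m=\{1,z\}$. Since $\{1\}\neq Z(G)\subseteq C_m$, we are
done.
\end{proof}

\begin{definition}
A finite $2$-group $G$ is \emph{extra-special} if $|Z(G)|=2$ and $V=G/Z(G)$ is
elementary abelian and non-trivial.
\end{definition}

For such a group write $Z(G)=\{1,c\}$, regard $V$ as a vector space over
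$\Z_2$, and let $\bar g\in V$ be the class of $g$. The formulas
\[
[g,h]=c^{\,\omega(\bar g,\bar h)},\qquad g^2=c^{\,q(\bar g)}
\]
define a non-degenerate alternating bilinear form $\omega$ on $V$ and a
quadratic form $q$, with $q(v+w)=q(v)+q(w)+\omega(v,w)$. Note that $\omega$ is
also symmetric. An ordered basis $e_1,\dots,e_{2b}$ is \emph{symplectic} if
$\omega(e_{2j-1},e_{2j})=1$ for all $j$ and all other pairs of basis vectors
are orthogonal.

Up to isomorphism there are two extra-special groups of order $2^{2b+1}$, see
\cite[Chapter 5, Section 5]{Gor}: the central product
$\mathsf{H}_{2b+1}(\Z_2)$ of $b$ dihedral groups of order $8$, and the group
$\mathsf{G}_{2b+1}(\Z_2)$ obtained by replacing one factor with the quaternion
group. For $b=2$ they are presented by generators $g_1,\dots,g_4$ and a central
involution $c$, where $g_1,g_2$ commute with $g_3,g_4$ and
\[
[g_1,g_2]=[g_3,g_4]=c,\qquad g_1^2=g_2^2=1,\qquad
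g_3^2=g_4^2=c^{\varepsilon}.
\]
Here $\varepsilon=0$ for $\mathsf{H}_5(\Z_2)$ and $\varepsilon=1$ for
$\mathsf{G}_5(\Z_2)$.

\begin{lemma}[cf.\ \cite{Win72}]\label{lem:aut}
We have $|\Aut(\mathsf{H}_5(\Z_2))|=1152$ and
$|\Aut(\mathsf{G}_5(\Z_2))|=1920$.
\end{lemma}

\begin{proof}
By the presentation, an automorphism amounts to a symplectic basis
$e_1,\dots,e_4$ of $V$ on which $q$ takes the values
$0,0,\varepsilon,\varepsilon$, together with one of its $16$ lifts to $G$. We
count these bases for $\varepsilon=0$, respectively $\varepsilon=1$.

The form $q=\xi_1\xi_2+\xi_3\xi_4+\varepsilon(\xi_3^2+\xi_4^2)$ has $10$,
resp.\ $6$, zeros, so there are $9$, resp.\ $5$, choices for $e_1$. Adding
$e_1$ permutes the eight vectors $v$ with $\omega(e_1,v)=1$ and changes $q(v)$,
so there are $4$ choices for $e_2$. The values of $q$ on
$U=\langle e_1,e_2\rangle$ are $0,0,0,1$. Thus, if $q$ has $k$ zeros on
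$U^\perp$, it has $3k+(4-k)$ zeros on $V$, whence $k=3$, resp.\ $k=1$. This
leaves $2$, resp.\ $6$, choices for the basis $e_3,e_4$ of $U^\perp$. Finally,
$16\cdot9\cdot4\cdot2=1152$ and $16\cdot5\cdot4\cdot6=1920$.
\end{proof}

\section{Diagonal double Kodaira structures}\label{sec:ddks}

We recall the definitions of \cite{Pol20,PS22}. Let $b,n\geq 2$ be integers.

\begin{definition}\label{def:structure}
A \emph{diagonal double Kodaira structure} (briefly, a \emph{structure}) of
type $(b,n)$ on $G$ is a generating tuple
\[
\St=(r_{11},t_{11},\dots,r_{1b},t_{1b},\;
r_{21},t_{21},\dots,r_{2b},t_{2b},\;z)
\]
in which $z$ has order $n$ and which satisfies the surface relations
\begin{equation}\label{eq:surface}
\begin{aligned}
\bigl([r_{1b}^{-1},t_{1b}^{-1}]\,t_{1b}^{-1}\bigr)\cdots
\bigl([r_{11}^{-1},t_{11}^{-1}]\,t_{11}^{-1}\bigr)\;t_{11}\cdots t_{1b}&=z,\\
\bigl([r_{21}^{-1},t_{21}]\,t_{21}\bigr)\cdots
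\bigl([r_{2b}^{-1},t_{2b}]\,t_{2b}\bigr)\;t_{2b}^{-1}\cdots t_{21}^{-1}
&=z^{-1},
\end{aligned}
\end{equation}
the relations
\begin{equation}\label{eq:z}
[r_{1j},z]=[r_{2j}^{-1},z],\qquad [t_{1j},z]=[t_{2j}^{-1},z]
\qquad(1\leq j\leq b),
\end{equation}
and the commutator relations in the following table:
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
 & j<k & j=k & j>k\\ \hline
{[r_{1j},r_{2k}]} & 1 & 1 & z^{-1}r_{2k}r_{2j}^{-1}z\,r_{2j}r_{2k}^{-1}\\
{[r_{1j},t_{2k}]} & 1 & z^{-1} & [z^{-1},t_{2k}]\\
{[t_{1j},r_{2k}]} & 1 & t_{2j}^{-1}z\,t_{2j} & [t_{2j}^{-1},z]\\
{[t_{1j},t_{2k}]} & 1 & [t_{2j}^{-1},z] &
t_{2j}^{-1}z\,t_{2j}z^{-1}t_{2k}z\,t_{2j}^{-1}z^{-1}t_{2j}t_{2k}^{-1}
\end{array}
\end{equation}
\end{definition}

\begin{definition}\label{def:strong}
For $i=1,2$ let $K_i=\langle r_{i1},t_{i1},\dots,r_{ib},t_{ib},z\rangle$. We
call $\St$ \emph{strong} if $K_1=K_2=G$. The \emph{signature} of $\St$ is
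\[
\sigma(\St)=\frac13\,|G|\,(2b-2)\Bigl(1-\frac1{n^2}\Bigr).
\]
\end{definition}

From now on we label the entries of a tuple $\St$ as follows:
\[
x_{2j-1}=r_{1j},\qquad x_{2j}=t_{1j}^{-1},\qquad
y_{2j-1}=t_{2j},\qquad y_{2j}=r_{2j}\qquad(1\leq j\leq b).
\]

\begin{lemma}\label{lem:relations}
Relations \eqref{eq:z} and \eqref{eq:table} imply \eqref{eq:triangular} with
$m=2b$. If $z$ is central, they are equivalent to
\begin{equation}\label{eq:dual}
[y_k,x_i]=z^{\delta_{ik}}\qquad(1\leq i,k\leq 2b).
\end{equation}
\end{lemma}

\begin{proof}
The relations $[y_k,x_i]=1$ for $k>i$ are given by the column $j<k$ of the
table together with $[r_{1j},r_{2j}]=1$. Next,
$[y_{2j-1},x_{2j-1}]=[r_{1j},t_{2j}]^{-1}=z$. The second relation in
\eqref{eq:z} says that $t_{2j}^{-1}zt_{2j}=t_{1j}zt_{1j}^{-1}$, and so
\[
[y_{2j},x_{2j}]=t_{1j}^{-1}\,[t_{1j},r_{2j}]\,t_{1j}
=t_{1j}^{-1}\,(t_{2j}^{-1}zt_{2j})\,t_{1j}=z.
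\]
If $z$ is central, then \eqref{eq:z} is automatic and every entry of the table
equals $1$, except for $[r_{1j},t_{2j}]=z^{-1}$ and $[t_{1j},r_{2j}]=z$. This
is \eqref{eq:dual}.
\end{proof}

\section{Structures on groups of order at most $2^{2b+1}$}\label{sec:proof}

\subsection{The lower bound and the case of equality}

\begin{proposition}\label{prop:bound}
If $G$ has a structure $\St$ of type $(b,n)$, then $|G|\geq 2^{2b+1}$. If
equality holds, then $G$ is extra-special with center $\{1,z\}$, we have $n=2$,
and $\St$ is strong.
\end{proposition}

\begin{proof}
Lemmas \ref{lem:chain} and \ref{lem:relations} give the bound. In case of
equality they also give $Z(G)=\{1,z\}$, hence $n=2$ and \eqref{eq:dual}. The
generators of $K_2$ then commute with each $x_i$ modulo $Z(G)$, so there is a
map
\[
K_2\longrightarrow Z(G)^{2b},\qquad
g\longmapsto\bigl([g,x_1],\dots,[g,x_{2b}]\bigr).
\]
It is a homomorphism, because $[gh,x]=g[h,x]g^{-1}[g,x]$. It is onto by
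\eqref{eq:dual}, and its kernel contains $z$. Comparing orders, we get $K_2=G$
and $G/Z(G)\simeq(\Z_2)^{2b}$, so $G$ is extra-special. Exchanging the roles of
the $x_i$ and the $y_i$ gives $K_1=G$.
\end{proof}

\subsection{The case $|G|=2^{2b+1}$ and $G$ extra-special}

Let $G$ be extra-special of order $2^{2b+1}$, with $c$, $V$, $\omega$ as in
Section \ref{sec:prelim}. For an ordered basis
$\mathbf v=(v_1,\dots,v_{2b})$ of $V$, let $\mathbf v^*$ be the dual basis,
defined by $\omega(v_k,v_i^*)=\delta_{ik}$, and put
\[
s(\mathbf v)=\omega(v_1,v_2)+\omega(v_3,v_4)+\dots+\omega(v_{2b-1},v_{2b})
\in\Z_2 .
\]
We call $\mathbf v$ \emph{good} if $s(\mathbf v)=s(\mathbf v^*)=1$.

\begin{lemma}\label{lem:good}
The number of structures of type $(b,2)$ on $G$ is $2^{4b}$ times the number of
good bases of $V$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:bound} we need only consider tuples with $z=c$. For
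such a tuple, \eqref{eq:z} and \eqref{eq:table} amount to \eqref{eq:dual}. This
says that $\mathbf v=(\bar y_1,\dots,\bar y_{2b})$ is a basis of $V$ and that
$(\bar x_1,\dots,\bar x_{2b})=\mathbf v^*$; in particular, it implies that the
tuple generates $G$. Since commutators are central, the factors
$t_{ij}^{\pm1}$ outside the brackets in \eqref{eq:surface} cancel, and the two
surface relations become $s(\mathbf v^*)=1$ and $s(\mathbf v)=1$. So a
structure is the same as a good basis $\mathbf v$ together with arbitrary lifts
to $G$ of the $4b$ vectors $v_i$, $v_i^*$.
\end{proof}

\begin{lemma}\label{lem:8640}
If $b=2$, then $V$ has $8640$ good bases.
\end{lemma}

\begin{proof}
The value of $\omega$ on a basis of a plane $P\subset V$ is $1$ exactly when
$P\cap P^\perp=0$, and this condition is symmetric in the planes $P$ and
$P^\perp$. Since $\langle v_1^*,v_2^*\rangle=\langle v_3,v_4\rangle^\perp$ and
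$\langle v_3^*,v_4^*\rangle=\langle v_1,v_2\rangle^\perp$, we get
$s(\mathbf v^*)=s(\mathbf v)$ for every basis. Hence $\mathbf v$ is good if and
only if one of $\omega(v_1,v_2)$, $\omega(v_3,v_4)$ is $1$ and the other is
$0$.

By symmetry, it suffices to count the good bases with $\omega(v_1,v_2)=1$ and
to double the result. There are $15\cdot 8$ choices for $v_1,v_2$. Put
$U=\langle v_1,v_2\rangle$, so that $V=U\oplus U^\perp$, and write accordingly
$v_3=u_3+w_3$ and $v_4=u_4+w_4$. Then $\mathbf v$ is a basis if and only if
$w_3,w_4$ is a basis of $U^\perp$, which gives $6$ choices. In that case
$\omega(v_3,v_4)=\omega(u_3,u_4)+1$ vanishes if and only if $u_3,u_4$ is a
basis of $U$, which gives $6$ choices again. The total is
$2\cdot15\cdot8\cdot6\cdot6=8640$.
\end{proof}

\begin{theorem}\label{thm:count}
An extra-special group $G$ of order $32$ has exactly $2211840$ structures. They
are of type $(2,2)$, are strong and have signature $16$. They form $1920$
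orbits under $\Aut(G)$ if $G=\mathsf{H}_5(\Z_2)$, and $1152$ orbits if
$G=\mathsf{G}_5(\Z_2)$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:bound}, every structure on $G$ is of type $(2,2)$ and
strong, and so its signature is $\frac13\cdot32\cdot2\cdot\frac34=16$. By
Lemmas \ref{lem:good} and \ref{lem:8640} there are
$2^8\cdot8640=2211840=1152\cdot1920$ structures. Each of them generates $G$, so
$\Aut(G)$ permutes them freely, and Lemma \ref{lem:aut} gives the number of
orbits.
\end{proof}

At this point the theorem of Polizzi and Sabatino is proved. To finish the
proof of the Main Theorem, we check that the bound is attained in every genus.

\begin{proposition}\label{prop:existence}
For all $b\geq 2$, every extra-special group of order $2^{2b+1}$ has a
structure of type $(b,2)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:good} we must find a good basis. The dual of a symplectic
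basis $\mathbf e$ is obtained by swapping $e_{2j-1}$ and $e_{2j}$ for all $j$,
so $s(\mathbf e)=s(\mathbf e^*)=b$ in $\Z_2$. This settles the case of odd $b$,
as in \cite{CP21,Pol20}. For even $b$, write $V$ as an orthogonal sum
$V'\oplus V''$ with $\dim V'=4$. Let $\mathbf v$ consist of a good basis of
$V'$, which exists by Lemma \ref{lem:8640}, followed by a symplectic basis of
$V''$. The dual basis can be computed in each summand separately, so
$s(\mathbf v)=s(\mathbf v^*)=1+(b-2)=1$.
\end{proof}

\section{Geometrical application: signatures of diagonal double Kodaira
fibrations}\label{sec:geometry}

We use the following result of \cite[Section 3]{CP21} and
\cite[Section 4]{Pol20}. A structure $\St$ of type $(b,n)$ on $G$ determines a
$G$-cover $S\to\Sigma_b\times\Sigma_b$, branched with order $n$ along $\Delta$.
The Stein factorizations of the two maps $S\to\Sigma_b$ are Kodaira fibrations,
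and the signature $\sigma(S)$ equals $\sigma(\St)$. The bound $\sigma(S)\geq16$
of \cite{PS22} can now be refined to one that is sharp in each genus.

\begin{corollary}
For such a cover we have $\sigma(S)\geq 4^b(b-1)$, with equality if and only if
$G$ is extra-special of order $2^{2b+1}$. Equality occurs for every $b\geq 2$.
\end{corollary}

\begin{proof}
Insert $|G|\geq 2^{2b+1}$ and $n\geq 2$ in Definition \ref{def:strong}. The
assertions about equality follow from Propositions \ref{prop:bound} and
\ref{prop:existence}.
\end{proof}

\end{document}
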